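\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\psp}{\vspace{0.4cm}}
\newcommand{\ptl}{\partial}
\newcommand{\dlt}{\delta}
\newcommand{\sgm}{\sigma}
\newcommand{\lmd}{\lambda}
\newcommand{\es}{\epsilon}
\newcommand{\ves}{\varepsilon}
\newcommand{\vsi}{\varsigma}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mbb}{\mathbb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{{\cal G}}
\newcommand{\V}{{\cal V}}
\newcommand{\vcm}{|0\ra}
\newcommand{\gl}{\widehat{gl}(\vec\ell,\mbb{A})}
\newcommand{\ho}{\hat{o}(\vec\ell,\mbb{A})}
\newcommand{\hsp}{\widehat{sp}(\vec\ell,\mbb{A})}
\newcommand{\gi}{\tilde{gl}(\infty)}
\begin{document}

\begin{center}{\Large\bf A Quadratic Identity for Vacuum Modules of}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\Large\bf Classical Lie Algebras over Differential Operators}\end{center}
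\vspace{0.6cm}

\begin{center}{\Large\bf Abstract}\end{center}

{\small We give short proofs of the two main theorems of X. Xu on the general linear, orthogonal and symplectic Lie algebras over left ideals of differential operators on the circle. One quadratic identity on a polynomial ring decides when the vacuum modules are irreducible and determines their maximal submodules at dominant levels, for the three families at once. Neither Jantzen's criterion nor a character formula is needed. The modules of the simple vertex algebras are obtained from untwisted free fields, because everything depends polynomially on the twisting parameter. In the orthogonal and symplectic cases the original statement on vacuum modules has to be corrected by a factor of two. We prove the corrected statement and show that the correction is necessary.}

\section{Introduction}

The Lie algebra $W_{1+\infty}$ arises from the differential operators on the circle through a two-cocycle of Kac and Peterson [KP]. Kac and Radul [KR1] studied its highest weight modules by mapping it to a Lie algebra of infinite matrices, and found that its vacuum module is reducible exactly at integral central charge. Modules of the resulting simple vertex algebras were constructed by Frenkel, Kac, Radul and Wang [FKRW] for positive central charge, and by Kac and Radul [KR2] and Adamovi\'c [A] for negative central charge. The method was carried over to matrix differential operators in [BKLY] and to classical subalgebras in [KWY].

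Xu [X] considered the classical Lie algebras over left ideals of differential operators. His first theorem describes their vacuum modules. Its proof identifies these, type by type and by comparing characters, with generalized Verma modules. It then appeals to Jantzen's work (cf. [J]) and to the known defining relations of integrable highest weight modules. His second theorem provides irreducible modules of the associated vertex algebras and of their simple quotients. It is proved with twisted free fields and decompositions of tensor powers of Fock spaces.

Our proof of the first theorem uses only the Poincar\'e--Birkhoff--Witt (PBW) theorem, Lagrange interpolation and elementary $sl(2)$ theory. For the second we add the standard passage from Lie superalgebras of local fields to vertex superalgebras. We now state the results.

The ground field is $\mbb{C}$, and $\mbb{N}=\{0,1,2,\ldots\}$. We write $\la\mu\ra_r=\mu(\mu-1)\cdots(\mu-r+1)$. Let $\mbb{A}=\sum_{r\geq0}\mbb{C}[t,t^{-1}]\ptl_t^r$, and let $E_{i,j}$ be the $n\times n$ matrix units. The space $M_{n\times n}(\mbb{A})\oplus\mbb{C}\kappa$ is a Lie algebra with $\kappa$ central and $[A,B]=AB-BA+\omega(A,B)\kappa$, where
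$$\omega(t^{m_1}\ptl_t^{r_1}E_{i_1,j_1},t^{m_2}\ptl_t^{r_2}E_{i_2,j_2})=(-1)^{r_1}\dlt_{i_1,j_2}\dlt_{j_1,i_2}\dlt_{m_1+m_2,r_1+r_2}\,r_1!\,r_2!\binom{m_1}{r_1+r_2+1}.\eqno(1.1)$$
Each $\vec\ell\in\mbb{N}^n$ determines a subalgebra
$$\gl=M_{n\times n}(\mbb{A})D+\mbb{C}\kappa,\qquad D=\sum_{j=1}^n\ptl_t^{\ell_j}E_{j,j}.\eqno(1.2)$$

Put $i^\ast=n+1-i$. For the other two families, assume that $\ell_i=\ell_{i^\ast}\in2\mbb{N}+\es$ for all $i$, with a fixed $\es\in\{0,1\}$. In the orthogonal case, let $\vsi_i=1$ for all $i$. In the symplectic case, let $n$ be even, $\vsi_i=1$ for $i\leq n/2$ and $\vsi_i=-1$ for $i>n/2$. Define an anti-involution by
$$(t^m\ptl_t^rE_{i,j})^\dag=\vsi_i\vsi_j(-\ptl_t)^rt^mE_{j^\ast,i^\ast}.\eqno(1.3)$$
The subalgebra
$$\{(B-(-1)^\es B^\dag)D\mid B\in M_{n\times n}(\mbb{A})\}+\mbb{C}\kappa\eqno(1.4)$$
is denoted by $\ho$ in the first case and by $\hsp$ in the second.

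Let $\G$ be one of these three Lie algebras and let $\chi\in\mbb{C}$. The type of $\G$ will enter through the numbers
$$\eta=\left\{\begin{array}{rl}0&\mbox{for }\gl,\\ (-1)^\es&\mbox{for }\ho,\\ -(-1)^\es&\mbox{for }\hsp,\end{array}\right.\qquad\chi'=(1+\eta^2)\chi.\eqno(1.5)$$
We have $\G=\G_-\oplus\G_+\oplus\mbb{C}\kappa$, where the operators in $\G_+$ have coefficients in $\mbb{C}[t]$ and those in $\G_-$ have coefficients in $t^{-1}\mbb{C}[t^{-1}]$. The {\it vacuum module} $\V_\chi(\G)$ is induced from a vector $\vcm$ with $\G_+\vcm=0$ and $\kappa\vcm=\chi\vcm$.\psp

{\bf Theorem 1.1}. {\it (a) The module $\V_\chi(\G)$ has a unique maximal proper submodule $\bar\V_\chi(\G)$, and so a unique irreducible quotient $V_\chi(\G)$. It is irreducible if and only if $\chi'\notin\mbb{Z}$.

(b) If $\eta\in\{0,-1\}$, $n>1$ and $\chi\in\mbb{N}$, then
$$\bar\V_\chi(\G)=U(\G)(t^{-1}\ptl_t^{\ell_1}E_{n,1})^{\chi+1}\vcm.\eqno(1.6)$$

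(c) If $\eta=1$, $n>3$ and $2\chi\in\mbb{N}$, then}
$$\bar\V_\chi(\G)=U(\G)(t^{-1}(\ptl_t^{\ell_1}E_{n-1,1}-\ptl_t^{\ell_2}E_{n,2}))^{2\chi+1}\vcm.\eqno(1.7)$$

This is Theorem 1.1 of [X] with two corrections, both for $\eta\neq0$. First, [X] asserts irreducibility for all $\chi\notin\mbb{Z}$. By (a), that is false for $\chi\in\mbb{Z}+1/2$, in agreement with the result of [KWY] for $n=1$. Second, [X] has the exponent $\chi+1$ in (1.7). For a positive integer $\chi$, that vector generates the whole module (Remark 4.4).

Let $H(p)=1$ for $p\geq1$ and $H(p)=0$ for $p\leq0$. The Lie algebra $\gi$ has a basis consisting of a central element $\kappa_0$ and the matrix units $e_{p,q}$ with $p,q\in\mbb{Z}$, and
$$[e_{p,q},e_{r,s}]=\dlt_{q,r}e_{p,s}-\dlt_{s,p}e_{r,q}+\dlt_{q,r}\dlt_{s,p}(H(p)-H(q))\kappa_0.\eqno(1.8)$$
Our $e_{p,q}$ is the element ${\cal E}_{p-1/2,1/2-q}$ of [X]. Take a finitely supported sequence $\lmd=(\lmd_p)_{p\in\mbb{Z}}$ of complex numbers. Let ${\cal M}$ be the irreducible $\gi$-module with $\kappa_0=\chi$ generated by a vector $v_\lmd$ such that $e_{p,p}v_\lmd=\lmd_pv_\lmd$, and $e_{p,q}v_\lmd=0$ for $p>q$.

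Let $\ves_1,\ldots,\ves_n$ be the standard basis of $\mbb{C}^n$ and let $W=\mbb{C}[t,t^{-1}]\otimes\mbb{C}^n$. For $\iota\in\mbb{C}$, differential operators act on $t^\iota W$, which has the {\it full basis}
$$w_{kn+j}=t^{k+\iota}\ves_j\qquad(k\in\mbb{Z},\;1\leq j\leq n).\eqno(1.9)$$
The operators in $\gl$ also act on $\bar W=W/\ker D$. For $\iota\in\mbb{Z}$, this space has the {\it reduced basis}
$$w_{(k-\iota)n+j}=t^k\ves_j\quad(k<0),\qquad w_{(k-\iota)n+j}=t^{k+\ell_j}\ves_j\quad(k\geq0).\eqno(1.10)$$
Use the full basis if $\iota\notin\mbb{Z}$ and the reduced basis if $\iota\in\mbb{Z}$. An operator with matrix $(\xi_{p,q})$ acts on ${\cal M}$ as $\sum\xi_{p,q}e_{p,q}$ plus a scalar specified in Section 2. This makes ${\cal M}$ a module $({\cal M},Y^\iota_{\cal M})$ of the vertex algebra $\V_\chi(\G)$, with the generating fields (1.18) and (1.19) of [X].\psp

{\bf Theorem 1.2}. {\it Suppose that $\G=\gl$ or that $\iota\notin\mbb{Z}/2$.

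(a) The $\V_\chi(\G)$-module $({\cal M},Y^\iota_{\cal M})$ is irreducible.

(b) It is a module of the simple vertex algebra $V_\chi(\G)$ if $\chi$ is a positive integer and
$$\lmd_{p+1}-\lmd_p+\dlt_{p,0}\chi\in\mbb{N}\qquad\mbox{for all }p\in\mbb{Z}.\eqno(1.11)$$

(c) The same holds if $\chi=-m$ is a negative integer and $\lmd$ is supported in $\{1-r,2-r,\ldots,m-r\}$ for some integer $r$ with $0\leq r\leq m$.}\psp

This contains Theorem 1.2 of [X], where the weights in (c) are also subject to integrality and sign conditions. For $W_{1+\infty}$ itself, modules with complex weights at negative level were found in [A].

Several ingredients are borrowed. The representation in Section 2, and the idea that differential operators have the same invariant subspaces as infinite matrices, come from [KR1], [KWY] and [X]. The free fields are those of [FKRW], [KR2] and [X]. In finite rank, the polynomial modules of Section 4 and their determinantal singular vectors are known from Wallach [W] and Faraut and Kor\'anyi [FK]. Our identity (4.4) is a form of the quadratic matrix relation that holds on such modules (cf. Oda and Oshima [OO]). Its trace is a Casimir relation of the kind used in [K1, Chapters 9 and 10] and [BNRT]. The simplification comes from using one diagonal entry in place of the trace: that entry forces $\chi'$ to be an integer. We prove everything that we use from these works.

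Section 2 constructs the representations. Section 3 compares invariant subspaces and proves Theorem 1.2(a). Theorem 1.1 is proved in Section 4, and the rest of Theorem 1.2 in Section 5.

\section{General Settings}

In this section, we turn $\gi$-modules into $\gl$-modules. The element $\kappa_0$ always acts as $\chi$.

Call a $\gi$-module {\it smooth} if for each vector $v$ there is an $N\geq1$ such that
$$e_{p,q}v=0\qquad\mbox{whenever }p>N\mbox{ or }q<-N.\eqno(2.1)$$
If $v$ satisfies (2.1), then by (1.8) so does $e_{r,s}v$, with $\max\{N,|r|,|s|\}$ in place of $N$. Hence it suffices to check (2.1) on generators.

The module ${\cal M}$ is smooth. Indeed, let $\lmd_p=0$ for $|p|>N$. If $p>N$ or $p+1<-N$, then $e_{p,p+1}v_\lmd$ is killed by every $e_{q+1,q}$, so it vanishes by irreducibility. Taking commutators, we get $e_{p,q}v_\lmd=0$ for $N<p<q$ and for $p<q<-N$. The cases $p\geq q$ of (2.1) are clear.

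A matrix $\xi=(\xi_{p,q})_{p,q\in\mbb{Z}}$ has {\it width} at most $d$ if $\xi_{p,q}=0$ for $|p-q|>d$. It then defines an operator $\hat\xi=\sum\xi_{p,q}e_{p,q}$ on every smooth module. By (2.1), the vector $\hat\xi v$ depends only on the entries of $\xi$ in a square
$$Q_R=\{(p,q)\mid 1-R\leq p,q\leq R\},$$
where $R$ depends only on $v$ and $d$. Truncating two matrices of finite width to a large square, we obtain from (1.8)
$$[\hat\xi,\hat\zeta]=(\xi\zeta-\zeta\xi)^{\wedge}+\chi\,\omega_H(\xi,\zeta),\qquad\omega_H(\xi,\zeta)=\sum_{p,q}(H(p)-H(q))\xi_{p,q}\zeta_{q,p}.\eqno(2.2)$$

Take either basis (1.9) or (1.10), and write $w_p=t^{k_p}\ves_{j_p}$. Here we allow the full basis for integral $\iota$ too. Every operator $A\in\gl$ has a matrix $\xi$ of finite width. If $\iota\in\mbb{Z}$, let $G(p)=1$ for $k_p\geq0$ and $G(p)=0$ otherwise. Then $G-H$ has finite support, and we put
$$T(A)=\sum_p(G(p)-H(p))\xi_{p,p}.\eqno(2.3)$$
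For the full basis the sum telescopes, because $\la k+1\ra_{r+1}-\la k\ra_{r+1}=(r+1)\la k\ra_r$. It gives
$$T(t^m\ptl_t^rE_{i,j})=\dlt_{m,r}\dlt_{i,j}\frac{\la\iota\ra_{r+1}}{r+1}.\eqno(2.4)$$
We take (2.4) as the definition of $T$ when $\iota\notin\mbb{Z}$.\psp

{\bf Lemma 2.1}. {\it On every smooth module, the formulas
$$\sgm(A)=\hat\xi-\chi T(A),\qquad\sgm(\kappa)=\chi\eqno(2.5)$$
define a representation of $\gl$.}

{\it Proof}. Let $A,B$ have matrices $\xi,\zeta$, and suppose first that $\iota\in\mbb{Z}$. We claim that $\omega(A,B)=\omega_G(\xi,\zeta)$. Monomials in $\ker D$ are killed by $A$ and $B$ and contribute nothing to $\omega_G$, so we may use the full basis. Let $A,B$ be the two operators in (1.1). Both sides vanish unless the Kronecker symbols there equal $1$, and both are skew-symmetric. So we may assume $d=m_1-r_1=r_2-m_2\geq0$. By Vandermonde's convolution,
$$\omega_G(\xi,\zeta)=\sum_{k=0}^{d-1}\la k-d\ra_{r_1}\la k\ra_{r_2}=(-1)^{r_1}r_1!\,r_2!\sum_{k=0}^{m_1-1}\binom{m_1-1-k}{r_1}\binom{k}{r_2}=\omega(A,B).\eqno(2.6)$$
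This proves the claim. By definition, $\omega_G(\xi,\zeta)-\omega_H(\xi,\zeta)=T(AB-BA)$. Hence (2.2) gives $[\sgm(A),\sgm(B)]=\sgm([A,B])$.

For the full basis, both sides of this equation, applied to a fixed vector, are polynomials in $\iota$. They agree on $\mbb{Z}$, hence on $\mbb{C}$.$\qquad\Box$\psp

The scalar (2.4) is the one in [X, (6.65)]. For the reduced basis, (2.3) again gives (2.4), except that $\iota$ becomes $\iota+\ell_j$ when $\iota>0$. This shift is missing in [X, (6.66)]. It does not affect [X, (1.19)], which is stated modulo $\kappa_0$.

We shall use one general result on vertex algebras ([K2, Sections 4.5 and 4.7], [L]). Let a Lie superalgebra ${\cal L}$ be spanned by a central element $\kappa$ and the coefficients of mutually local series $a(z)=\sum a_{(k)}z^{-k-1}$, whose brackets close on $\kappa$, these series and their derivatives. Assume that $a_{(k)}\mapsto-ka_{(k-1)}$ defines a derivation. Assume also that ${\cal L}={\cal L}_-\oplus{\cal L}_+\oplus\mbb{C}\kappa$, where ${\cal L}_-$ and ${\cal L}_+$ are spanned by the $a_{(k)}$ with $k<0$ and $k\geq0$. Call an ${\cal L}$-module {\it restricted} if $a_{(k)}v=0$ for each $a$, each $v$ and all large $k$. Then the vacuum module of any level is a vertex superalgebra, and every restricted module $M$ of that level is a module over it, with
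$$Y_M(\vcm,z)=\mbox{Id}_M,\qquad Y_M(a_{(-k-1)}u,z)=\frac{1}{k!}:\!(\ptl_z^ka(z))\,Y_M(u,z)\!:\quad(k\in\mbb{N}).\eqno(2.7)$$
By (2.7), submodules and homomorphisms are the same over ${\cal L}$ and over the vertex superalgebra.

This is how $\V_\chi(\gl)$ becomes a vertex algebra. Its generating series are $E_{i,j}(r,z)=\sum_mt^m\ptl_t^rE_{i,j}z^{-m-1}$ with $r\geq\ell_j$, and $\V_\chi(\G)$ is a vertex subalgebra. The representation (2.5) is restricted by (2.1). Thus every smooth module $M$ is a $\V_\chi(\G)$-module, and we write $Y^\iota_M$ for its structure map.

\section{Modules Related to General and Skew Matrices}

In this section, we show by interpolation that $\G$ has the same invariant subspaces as a Lie algebra of finite matrices.

Suppose that $\eta\neq0$. Define two bilinear forms on $W$ by
$$(f,g)=\mbox{Res}_t\sum_{i=1}^n\vsi_if_ig_{i^\ast},\qquad\Phi(f,g)=(Df,g).\eqno(3.1)$$
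Integration by parts gives $(Bf,g)=(f,B^\dag g)$, and we have $D^\dag=(-1)^\es D$. Hence $\Phi(g,f)=\eta\Phi(f,g)$, and $\Phi$ descends to $\bar W$. In the reduced basis with $\iota=0$, we have $\Phi(w_p,w_q)\neq0$ exactly when $p+q=1$. Write $\sharp$ for the adjoint with respect to $\Phi$. Then $e_{p,q}^\sharp$ is a multiple of $e_{1-q,1-p}$, so $\sharp$ preserves widths and the squares $Q_R$. Moreover,
$$(BD)^\sharp=(-1)^\es B^\dag D.\eqno(3.2)$$
Thus the operators in $\G$ are the $A-A^\sharp$ with $A\in M_{n\times n}(\mbb{A})D$. Let $\g\subset\gi$ be the subalgebra spanned by $\kappa_0$ and all $e_{p,q}-e_{p,q}^\sharp$. For $\eta=0$, put $\g=\gi$.\psp

{\bf Lemma 3.1}. {\it Let $M$ be a smooth module. Use the full basis if $\iota\notin\mbb{Z}$ and the reduced basis if $\iota\in\mbb{Z}$.

(a) If $\eta=0$ or $\iota\notin\mbb{Z}/2$, then $\G$ and $\gi$ have the same invariant subspaces in $M$.

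(b) If $\iota=0$, then $\G$ and $\g$ have the same invariant subspaces in $M$.}

{\it Proof}. Fix $v\in M$. Up to adding a scalar, an element of $\G$ acts on $v$ as the truncation of its matrix to a large square $Q_R$. In case (b) this truncation lies in $\g$. This proves one direction.

Conversely, fix $p,q$. Put $i=j_p$, $j=j_q$ and $d=k_p-k_q+\ell_j\in\mbb{Z}$. For a polynomial $f$, consider
$$B=t^df(t\ptl_t)E_{i,j}.\eqno(3.3)$$
The operator $BD$ kills $t^k\ves_{j'}$ for $j'\neq j$, and
$$BD(t^k\ves_j)=\la k\ra_{\ell_j}f(k-\ell_j)\,t^{k+k_p-k_q}\ves_i.\eqno(3.4)$$
If $\eta\neq0$, then $B^\dag=\vsi_i\vsi_jf(-t\ptl_t-1)t^dE_{j^\ast,i^\ast}$. The widths of $BD$ and $B^\dag D$ are bounded independently of $f$. So there is one square $Q_R\ni(p,q)$ that determines the action of their matrices on $v$ for all $f$.

For our bases, $\la k_q\ra_{\ell_j}\neq0$. By prescribing $f$ at finitely many points of $\iota+\mbb{Z}$, we can therefore make the matrix of $BD$ agree with $e_{p,q}$ on $Q_R$. Then $\sgm(BD)v\in e_{p,q}v+\mbb{C}v$, which settles the case $\eta=0$.

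Let $\eta\neq0$ and $A=(B-(-1)^\es B^\dag)D\in\G$. If $\iota=0$, then by (3.2) the matrix of $A$ agrees with $e_{p,q}-e_{p,q}^\sharp$ on $Q_R$. If $\iota\notin\mbb{Z}/2$, the entries of $B^\dag D$ in $Q_R$ are multiples of values of $f$ on the set $-\iota+\mbb{Z}$, which is disjoint from $\iota+\mbb{Z}$. We prescribe these values to be zero as well. Then the matrix of $A$ agrees with $e_{p,q}$ on $Q_R$.$\qquad\Box$\psp

Part (a), applied to the irreducible $\gi$-module ${\cal M}$, proves Theorem 1.2(a).

\section{Vacuum Representations}

In this section, we realize $\V_\chi(\G)$ on a polynomial ring and prove Theorem 1.1.

We use the reduced basis with $\iota=0$, so that $T=0$. The indices $a,b,c,d,i$ run over the positive integers, and $\bar a=1-a$. If $\eta\neq0$, we rescale the vectors $w_a$ so that $\Phi(w_a,w_{\bar a})=1$. The matrix units of the rescaled basis again satisfy (1.8), and we keep the notation $e_{p,q}$. The algebra $\g$ is spanned by $\kappa_0$ and
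$$x_{a,b}=e_{\bar a,b}-\eta e_{\bar b,a},\qquad y_{a,b}=e_{b,\bar a}-\eta e_{a,\bar b},\qquad L_{a,b}=e_{\bar a,\bar b}-\eta^2e_{b,a},\eqno(4.1)$$
together with the $e_{a,b}$ when $\eta=0$. Let $\g_-$ be the span of the $x_{a,b}$.

Let $U_\chi$ be the $\gi$-module induced from a vector $1$ that is killed by all $e_{p,q}$ with $p\geq1$ or $q\leq0$. It is smooth, and by PBW it is the polynomial ring in the commuting elements $e_{\bar a,b}$. The $\g$-submodule generated by $1$ is the polynomial subring $P=S(\g_-)$. The $x_{a,b}$ act on $P$ by multiplication, the $y_{a,b}$ lower the degree by one, and the remaining spanning elements preserve it.\psp

{\bf Lemma 4.1}. {\it There is an isomorphism of $\G$-modules $\V_\chi(\G)\rightarrow P$ with $\vcm\mapsto1$. The $\G$-submodules of $P$ are its $\g$-submodules.}

{\it Proof}. The second assertion is Lemma 3.1(b), which also gives $U(\G)1=P$. For an operator $A\in\G$, let $A^\circ$ be the part of its matrix in the positions $(\bar a,b)$. This is a finite matrix, and it vanishes exactly when $A$ preserves $\mbb{C}[t]\otimes\mbb{C}^n$. In particular $\G_+1=0$, so $\V_\chi(\G)$ maps onto $P$.

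The map $A\mapsto A^\circ$ is injective on $\G_-$. Indeed, if $f(t)\ptl_t^r$ is the term of lowest order in $0\neq A\in\G_-$, then $A(t^r\ves_j)=r!f(t)\ves_j$ is not a polynomial for some $j$. Now $\sgm(A)$ is multiplication by $A^\circ$ plus an operator that does not raise the degree. So a PBW monomial $A_1\cdots A_s\vcm$ in a basis of $\G_-$ maps to the polynomial $A_1^\circ\cdots A_s^\circ$ plus terms of lower degree. These images are linearly independent.$\qquad\Box$\psp

Let $\ptl_{a,b}$ be the derivation of $P$ that sends a matrix in $\g_-$ to its $(\bar a,b)$-entry. These derivations commute, and
$$\ptl_{a,b}(x_{c,d})=\dlt_{a,c}\dlt_{b,d}-\eta\dlt_{a,d}\dlt_{b,c};\qquad\ptl_{b,a}=-\eta\ptl_{a,b}\;\mbox{ if }\eta\neq0.\eqno(4.2)$$
Let $P_k$ be the space of polynomials killed by all $\ptl_{c,d}$ with $c>k$. Here is the key identity.\psp

{\bf Lemma 4.2}. {\it As operators on $P$,
$$L_{a,b}=\sum_dx_{a,d}\ptl_{b,d},\qquad y_{a,b}=\chi'\ptl_{a,b}-\sum_{c,d}x_{c,d}\ptl_{a,d}\ptl_{c,b}.\eqno(4.3)$$
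Consequently, for $v\in P_k$,}
$$\sum_ix_{a,i}y_{b,i}v=(\chi'+k-\eta)L_{a,b}v-\sum_{c=1}^kL_{a,c}L_{c,b}v.\eqno(4.4)$$

{\it Proof}. The element $L_{a,b}$ kills $1$ and normalizes $\g_-$, so it acts as a derivation. For $\xi\in\g_-$, (4.2) gives $[L_{a,b},\xi]=e_{\bar a,\bar b}\xi+\eta^2\xi e_{b,a}=\sum_d\ptl_{b,d}(\xi)x_{a,d}$.

Let $y=y_{a,b}$ and $\xi,\zeta\in\g_-$. In terms of matrix products,
$$[y,\xi]1=\chi\,\mbox{tr}(y\xi)=\chi'\ptl_{a,b}(\xi),\qquad[[y,\xi],\zeta]=-\xi y\zeta-\zeta y\xi.$$
Put $\rho_{c,d}=\ptl_{c,b}(\xi)\ptl_{a,d}(\zeta)+\ptl_{c,b}(\zeta)\ptl_{a,d}(\xi)$. The term $e_{b,\bar a}$ of $y$ contributes $\sum\rho_{c,d}e_{\bar c,d}$ to $\xi y\zeta+\zeta y\xi$. By (4.2), the term $-\eta e_{a,\bar b}$ contributes $-\eta\sum\rho_{c,d}e_{\bar d,c}$. Hence $[[y,\xi],\zeta]=-\sum\rho_{c,d}x_{c,d}$. Now commute $y$ through a product of elements of $\g_-$ and use $y1=0$. We get one term $[y,\xi]1$ for each factor and one term $[[y,\xi],\zeta]$ for each unordered pair of factors. This is the second formula in (4.3).

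Let $S_c=\sum_{d,i}x_{a,i}x_{c,d}\ptl_{b,d}\ptl_{c,i}$. By (4.2) and (4.3),
$$\sum_ix_{a,i}y_{b,i}=\chi'L_{a,b}-\sum_cS_c,\qquad L_{a,c}L_{c,b}=S_c+L_{a,b}-\eta x_{a,c}\ptl_{b,c}.$$
For $c>k$, both $S_c$ and $\eta\ptl_{b,c}$ vanish on $P_k$. Summing the second equation over $c\leq k$ and substituting in the first, we get (4.4).$\qquad\Box$\psp

{\bf Lemma 4.3}. {\it Let $k\geq1$, and suppose that $r=\chi'+k-\eta$ is a positive integer. Assume that $k$ is even if $\eta=1$, and that $r$ is even if $\eta=-1$. Let $X=(x_{a,b})_{a,b\leq k}$, and let $v$ be $(\det X)^r$, $(\mbox{\rm Pf}\,X)^r$ or $(\det X)^{r/2}$ according as $\eta=0$, $1$ or $-1$. Then the submodule generated by $v$ lies in degrees $\geq\deg v$. In particular, it is proper.}

{\it Proof}. We have $L_{a,b}(x_{c,d})=\dlt_{b,c}x_{a,d}+\eta^2\dlt_{b,d}x_{c,a}$. So for $a,b\leq k$ we get $L_{a,b}\det X=(1+\eta^2)\dlt_{a,b}\det X$, and hence $L_{a,b}v=r\dlt_{a,b}v$. By (4.3), $y_{b,i}v=0$ unless $b,i\leq k$. Thus (4.4) reads
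$$\sum_{i=1}^kx_{a,i}\,y_{b,i}v=(r^2-r^2)\dlt_{a,b}v=0\qquad(a,b\leq k).$$
Since $\det X\neq0$ and $P$ is a domain, all $y_{b,i}v$ vanish. The assertion follows by PBW.$\qquad\Box$\psp

{\it Proof of Theorem 1.1}. By Lemma 4.1, we may work with the $\g$-module $P$. Monomials in the $x_{a,b}$ are weight vectors for the diagonal matrices in $\g$, so every submodule is spanned by weight vectors. For a weight vector $v$, write $L_{a,a}v=\mu_av$. Then $\mu_a\in\mbb{N}$, and $v$ is homogeneous with $\sum\mu_a=(1+\eta^2)\deg v$. Hence every proper submodule lies in positive degrees, and the sum of all of them is the unique maximal one.

Suppose that $N\subsetneq N'$ are proper submodules. Choose a weight vector $v\in N'\setminus N$ with $\sum_aa\mu_a$ minimal, and let $k$ be the largest index with $\mu_k\neq0$. Then $v\in P_k$. The operators $y_{a,b}$, and the $L_{c,k}$ with $c<k$, lower $\sum_aa\mu_a$. They therefore send $v$ into $N$. So (4.4) with $a=b=k$ gives $\mu_k(\chi'+k-\eta-\mu_k)v\in N$, that is,
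$$\mu_k=\chi'+k-\eta.\eqno(4.5)$$
Taking $N=0$, we see that $P$ is irreducible if $\chi'\notin\mbb{Z}$. If $\chi'\in\mbb{Z}$, then Lemma 4.3 applies to every large $k$ of suitable parity, and $P$ is reducible. This proves (a).

For (b) and (c), define an $sl(2)$-triple $(y,h,x)$ in $\g$ and a number $m\in\mbb{N}$ by
$$\begin{array}{lllll}\mbox{(b)}&x=e_{0,1},&y=e_{1,0},&h=\kappa_0+e_{1,1}-e_{0,0},&m=\chi;\\ \mbox{(c)}&x=x_{1,2},&y=y_{1,2},&h=2\kappa_0-L_{1,1}-L_{2,2},&m=2\chi.\end{array}$$
The submodule $N$ generated by $x^{m+1}$ is proper, by Lemma 4.3 with $k=1$ in case (b) and $k=2$ in case (c). Suppose that it is not maximal, and take $v$ and $k$ as in (4.5).

Recall that in an $sl(2)$-module, a nonzero weight vector that is killed by the raising operator and by a power of the lowering operator has weight in $\mbb{N}$. We apply this twice to the image of $v$ in $P/N$. First, $yv\in N$, and $x^{m+1}v\in N$ because $N$ is an ideal of $P$. The eigenvalue of $h$ on $v$ is at most $m-\mu_1$; for $\eta=0$, note that $e_{1,1}$ has nonpositive eigenvalues on $P$. Hence $\mu_1\leq m$. Second, if $k>1$, then $L_{1,k}v\in N$ and $L_{k,1}^{\mu_1+1}v=0$. Hence $\mu_k\leq\mu_1$. Altogether $\mu_k\leq m\leq\chi'$. But $k-\eta\geq1$, since $P_1=\mbb{C}$ when $\eta=1$. This contradicts (4.5), so $N$ is maximal.

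It remains to identify $x^{m+1}$. Let $A\in\G_-$ be the operator whose power occurs in (1.6) or (1.7). In case (b), the only nonzero entry of $A^\circ$ is in position $(0,1)$. In case (c), the nonzero entries of the skew matrix $A^\circ$ are in positions $(\bar2,1)$ and $(\bar1,2)$. So $\sgm(A)1=A^\circ$ is a nonzero multiple of $x$. The nonzero rows of both $A$ and $x$ belong to $\ves_n$ in case (b), and to $\ves_{n-1},\ves_n$ in case (c). Their nonzero columns belong to $\ves_1$, respectively $\ves_1,\ves_2$. These sets are disjoint by the hypothesis on $n$, so $\sgm(A)$ commutes with $x$ by (2.2). Thus $A^{m+1}\vcm$ corresponds to a nonzero multiple of $x^{m+1}$.$\qquad\Box$\psp

{\bf Remark 4.4}. In case (c), the maximal submodule lies in degrees $\geq2\chi+1$ by Lemma 4.3. If $\chi$ is a positive integer, then $A^{\chi+1}\vcm$ corresponds to a nonzero multiple of $x^{\chi+1}$, which has smaller degree. It therefore generates $\V_\chi(\G)$, and the exponent in (1.7) cannot be $\chi+1$.

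\section{Modules of the Simple Vertex Algebras}

In this section, we prove parts (b) and (c) of Theorem 1.2. We show that $\bar\V_\chi(\G)$ annihilates all free field modules, and then exhibit ${\cal M}$ as a subquotient of one of them.

Let $\chi=\pm m$ with $m$ a positive integer; below, $\pm$ is always this sign. Let ${\cal C}$ be the associative superalgebra with generators $\psi_p^s,\bar\psi_p^s$ for $p\in\mbb{Z}$ and $1\leq s\leq m$, which are odd if $\chi>0$ and even if $\chi<0$. They supercommute, except that $[\bar\psi_p^s,\psi_p^s]=1$. We consider only ${\cal C}$-modules in which each vector is killed by $\psi_p^s$ and $\bar\psi_{-p}^s$ for all large $p$. The operators $\sum_s\psi_p^s\bar\psi_q^s$ have the commutators of matrix units, and $\psi_p^s\bar\psi_q^s=\mp\bar\psi_q^s\psi_p^s\pm\dlt_{p,q}$. Therefore
$$e_{p,q}=\sum_{s=1}^m\psi_p^s\bar\psi_q^s-\dlt_{p,q}H(p)\chi\eqno(5.1)$$
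makes each such module a smooth $\gi$-module.

For example, take integers $p_1,\ldots,p_m$ and supercommuting variables $u_p^s$ of the same parity as the generators. Then ${\cal C}$ acts on polynomials in these variables by
$$(\psi_p^s,\bar\psi_p^s)=(u_p^s,\ptl/\ptl u_p^s)\;\mbox{ if }p\leq p_s,\qquad(\psi_p^s,\bar\psi_p^s)=(\pm\ptl/\ptl u_p^s,u_p^s)\;\mbox{ if }p>p_s.\eqno(5.2)$$
Let $F$ be this module for $p_1=\cdots=p_m=0$. There is a $\gi$-homomorphism $U_\chi\rightarrow F$ with $1\mapsto1$. Using the reduced basis with $\iota=0$, we obtain a $\gl$-homomorphism $\vf:\V_\chi(\gl)\rightarrow F$ with $\vf(\vcm)=1$.\psp

{\bf Lemma 5.1}. {\it The kernel of $\vf$ on $\V_\chi(\G)$ is $\bar\V_\chi(\G)$.}

{\it Proof}. The kernel is a proper submodule, so it lies in $\bar\V_\chi(\G)$. For the converse, rescale the matrix units as in Section 4. Rescale $\psi_p^s$ and $\bar\psi_p^s$ by mutually inverse factors, so that (5.1) and (5.2) still hold. Give $F$ the usual positive definite Hermitian form $(\cdot|\cdot)$, for which $u_p^s$ and $\ptl/\ptl u_p^s$ are adjoint. The adjoint of $e_{\bar a,b}$ is $\pm e_{b,\bar a}$, so the adjoint of $x_{a,b}$ is $\pm y_{a,b}$.

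Let $f=f(x)$ be a homogeneous element of the maximal submodule of $P$, and let $\bar f$ have the conjugate coefficients. Then $\bar f(y)f$ is a constant in that submodule, so it is zero. Hence $(\vf(f)|\vf(f))=(\pm1)^{\deg f}(\vf(\bar f(y)f)|1)=0$, and $\vf(f)=0$.$\qquad\Box$\psp

{\bf Lemma 5.2}. {\it The submodule $\bar\V_\chi(\G)$ is an ideal of the vertex algebra $\V_\chi(\G)$. For every ${\cal C}$-module $M$ as above and each basis (1.9) or (1.10), we have $Y^\iota_M(u,z)=0$ for all $u\in\bar\V_\chi(\G)$.}

{\it Proof}. First let $\iota\in\mbb{Z}$, with either basis. Define fields on $M$ by
$$\beta_i^s(z)=\sum_{p:\,j_p=i}\psi_p^sz^{-k_p-1},\qquad\gamma_j^s(z)=\sum_{q:\,j_q=j}\bar\psi_q^s\,\ptl_z^{\ell_j}z^{k_q}.\eqno(5.3)$$
The powers omitted from a reduced basis are exactly those killed by $\ptl_z^{\ell_j}$. So in all cases the only nonzero brackets among these fields are
$$[\gamma_j^s(z_1),\beta_j^s(z_2)]=\ptl_{z_1}^{\ell_j}\sum_{k\in\mbb{Z}}z_1^kz_2^{-k-1}.\eqno(5.4)$$
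Thus $M$ is a restricted module of the Lie superalgebra defined by (5.4), which depends neither on $\iota$ nor on the basis. With the reduced basis and $\iota=0$, the module $F$ is its vacuum module. Indeed, the coefficients of the negative powers of $z$ in (5.3) kill $1$, and the other coefficients are the variables $u_p^s$, up to nonzero factors. By the general result in Section 2, $F$ is a vertex superalgebra and $M$ is an $F$-module. Denote its structure map by $Y^F_M$.

Normal ordering moves $\psi_p^s$ to the right exactly when $G(p)=1$. It therefore replaces $\sum_s\psi_p^s\bar\psi_q^s$ by $e_{p,q}-\dlt_{p,q}(G(p)-H(p))\chi$. Comparing with (2.3) and (2.5), we get
$$\sgm(E_{i,j}(r+\ell_j,z))=\sum_{s=1}^m:\!\beta_i^s(z)\,\ptl_z^r\gamma_j^s(z)\!:\qquad(r\in\mbb{N}).\eqno(5.5)$$
So each generating series acts, both on $F$ and on $M$, as the vertex operator of one and the same element of $F$. Induction by (2.7) gives
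$$Y^\iota_M(u,z)=Y^F_M(\vf(u),z)\qquad\mbox{for }u\in\V_\chi(\gl).\eqno(5.6)$$
For $M=F$, this says that $\vf$ is a homomorphism of vertex superalgebras. Lemma 5.1 now gives the first assertion, and the second for integral $\iota$.

Finally, take the full basis and treat $\iota$ as an indeterminate. Formulas (2.4) and (2.5) make $M\otimes\mbb{C}[\iota]$ a restricted $\gl$-module, and each specialization of $\iota$ is a module homomorphism. Hence, for $v\in M$, every coefficient of $Y^\iota_M(u,z)v$ is a polynomial in $\iota$. If $u\in\bar\V_\chi(\G)$, this polynomial vanishes on $\mbb{Z}$, so it is zero.$\qquad\Box$\psp

{\it Proof of Theorem 1.2(b) and (c)}. The quotient vertex algebra $V_\chi(\G)$ is simple, being an irreducible $\G$-module. By Lemma 5.2, it suffices to find a highest weight vector $v$ of weight $\lmd$ in some ${\cal C}$-module. Indeed, ${\cal M}$ is then a subquotient of that module over $\gi$, hence over $\V_\chi(\G)$.

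Put $\tilde\lmd_p=\lmd_p+\chi H(p)$. In both cases we use (5.2) and choose $v$ with $\psi_p^sv=0$ for $p>p_s$ and $\bar\psi_q^sv=0$ for $q<p_s$. If $p>q$, one of these two inequalities holds for each $s$, so $e_{p,q}v=0$. By (5.1), it remains to arrange that
$$\sum_s\psi_p^s\bar\psi_p^sv=\tilde\lmd_pv\qquad\mbox{for all }p.\eqno(5.7)$$

In case (b), condition (1.11) says that $\tilde\lmd_p$ rises from $0$ to $m$ by nonnegative integral steps. So there are integers $p_1,\ldots,p_m$ with $\tilde\lmd_p=\#\{s\mid p>p_s\}$. Then $v=1$ satisfies (5.7).

In case (c), put $p_s=s-r$. Then $\tilde\lmd_p=0$ for $p<p_1$ and $\tilde\lmd_p=-m$ for $p>p_m$. The variables are even, so (5.2) also defines a ${\cal C}$-module structure on
$$v\cdot\mbb{C}[u_p^s,(u_{p_s}^s)^{-1}\mid p\in\mbb{Z},\;1\leq s\leq m],\qquad v=\prod_{s=1}^m(u_{p_s}^s)^{\nu_s},$$
for any $\nu_s\in\mbb{C}$. The eigenvalue of $\psi_p^s\bar\psi_p^s$ on $v$ is $0$, $\nu_s$ or $-1$ according as $p<p_s$, $p=p_s$ or $p>p_s$. Hence (5.7) holds with $\nu_s=\tilde\lmd_{p_s}+s-1$.$\qquad\Box$

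\vspace{0.6cm}

\noindent{\Large\bf References}

\begin{description}

\item[{[A]}] D. Adamovi\'c, Representations of the vertex algebra ${\cal W}_{1+\infty}$ with a negative integer central charge, {\it Commun. Algebra} {\bf 29} (2001), 3153--3166.

\item[{[BNRT]}] B. Bakalov, N. M. Nikolov, K.-H. Rehren and I. Todorov, Unitary positive-energy representations of scalar bilocal quantum fields, {\it Commun. Math. Phys.} {\bf 271} (2007), 223--246.

\item[{[BKLY]}] C. Boyallian, V. Kac, J. Liberati and C. Yan, Quasifinite highest weight modules over the Lie algebra of matrix differential operators on the circle, {\it J. Math. Phys.} {\bf 39} (1998), 2910--2928.

\item[{[FK]}] J. Faraut and A. Kor\'anyi, Function spaces and reproducing kernels on bounded symmetric domains, {\it J. Funct. Anal.} {\bf 88} (1990), 64--89.

\item[{[FKRW]}] E. Frenkel, V. Kac, A. Radul and W. Wang, ${\cal W}_{1+\infty}$ and ${\cal W}(gl_N)$ with central charge $N$, {\it Commun. Math. Phys.} {\bf 170} (1995), 337--357.

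\item[{[J]}] J. C. Jantzen, Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren, {\it Math. Ann.} {\bf 226} (1977), 53--65.

\item[{[K1]}] V. Kac, {\it Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\item[{[K2]}] V. Kac, {\it Vertex Algebras for Beginners}, 2nd ed., University Lecture Series {\bf 10}, AMS, 1998.

\item[{[KP]}] V. Kac and D. Peterson, Spin and wedge representations of infinite-dimensional Lie algebras and groups, {\it Proc. Natl. Acad. Sci. USA} {\bf 78} (1981), 3308--3312.

\item[{[KR1]}] V. Kac and A. Radul, Quasifinite highest weight modules over the Lie algebra of differential operators on the circle, {\it Commun. Math. Phys.} {\bf 157} (1993), 429--457.

\item[{[KR2]}] V. Kac and A. Radul, Representation theory of the vertex algebra $W_{1+\infty}$, {\it Transform. Groups} {\bf 1} (1996), 41--70.

\item[{[KWY]}] V. Kac, W. Wang and C. Yan, Quasifinite representations of classical Lie subalgebras of ${\cal W}_{1+\infty}$, {\it Adv. Math.} {\bf 139} (1998), 56--140.

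\item[{[L]}] H. Li, Local systems of vertex operators, vertex superalgebras and modules, {\it J. Pure Appl. Algebra} {\bf 109} (1996), 143--195.

\item[{[OO]}] H. Oda and T. Oshima, Minimal polynomials and annihilators of generalized Verma modules of the scalar type, arXiv:math/0411006.

\item[{[W]}] N. Wallach, The analytic continuation of the discrete series I, II, {\it Trans. Amer. Math. Soc.} {\bf 251} (1979), 1--17, 19--37.

\item[{[X]}] X. Xu, Representations of centrally-extended Lie algebras over differential operators and vertex algebras, arXiv:math/0411146.

\end{description}

\end{document}
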